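\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\title[Strict positivity of {\bf d}-vectors]
{Strict positivity of {\bf d}-vectors in Laurent phenomenon algebras and its failure in rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the strict form of the positivity of {\bf d}-vectors for Laurent phenomenon algebras (briefly, LP algebras). It asserts that if two cluster variables lie in no common cluster, then each occurs in the denominator of the other. We prove that it holds for all LP algebras of rank $n$ if and only if $n\leq 3$. In arbitrary rank, we prove it for LP algebras of finite type, and with respect to any seed whose exchange polynomials have free constant terms. In all these cases, a cluster variable can be reached by mutating only in the directions which occur in its denominator. Positivity of cluster variables is never assumed.

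In rank four, we construct two cluster variables which do not occur in each other's denominators and yet belong to no common free generating set of the ambient field. We also show that four is the least rank in which the clusters containing a given variable can fail to be connected by mutations fixing that variable.
\end{abstract}

\maketitle

\section{Introduction}

By the Laurent phenomenon of Fomin and Zelevinsky \cite{FZ1}, a cluster variable $z$ of a cluster algebra is a Laurent polynomial in each cluster $X_t=(x_{1;t},\dots,x_{n;t})$. The exponents in its denominator form the {\em {\bf d}-vector} ${\bf d}^t(z)=(d^t_1(z),\dots,d^t_n(z))$. Two cluster variables are called {\em compatible} if some cluster contains both.

\begin{Conjecture}[Conjecture 7.4 of \cite{FZ4}]\label{conj}
Let $z\notin X_t$ be a cluster variable. Then, for each $k$,

(i) $d_k^t(z)\geq0$;

(ii) $d_k^t(z)=0$ if and only if $z$ is compatible with $x_{k;t}$;

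(iii) $d_k^t(z)$ depends only on $z$ and $x_{k;t}$.
\end{Conjecture}

Cao and Li \cite{CL1} called property (i) {\em {\bf d}-vector-positivity} and proved it for skew-symmetric cluster algebras. They formulated it in a framework which also contains generalized cluster algebras and the LP algebras of Lam and Pylyavskyy \cite{LP1}. They later proved the whole conjecture for skew-symmetrizable cluster algebras \cite{CL2} and for generalized cluster algebras \cite{CL3}. Pan \cite{P} extended it to totally sign-skew-symmetric cluster algebras.

This paper treats the remaining class, that of LP algebras. Here (i) is a quick consequence of recent results of Fei and Daisey (Proposition \ref{nonneg}). On the other hand, (iii) and the ``if'' part of (ii) fail for a simple reason: exchange relations may have denominators. For example, the rank two seed over $\mathbb Z$ with both exchange polynomials equal to $2$ has the adjacent cluster $(2/(x_1x_2),x_2)$; see also \cite{MP}. What is left of the conjecture is the following sharpening of (i). We say that an LP algebra is {\bf strictly d-vector-positive} if
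$$d_k^t(z)\geq1\quad\text{whenever $z$ is not compatible with $x_{k;t}$.}$$

\begin{Question}\label{question}
Is every LP algebra strictly {\bf d}-vector-positive?
\end{Question}

We determine the answer in each rank: it is yes for $n\leq3$ and no for $n\geq4$. On the affirmative side we prove more. A cluster variable $z\notin X_t$ can be obtained from $X_t$ by mutating only in the directions $k$ with $d_k^t(z)>0$, in each of the following cases (Theorem \ref{support}):
\begin{itemize}
\item the rank is at most three;
\item the rank is arbitrary and ${\bf d}^t(z)$ has at most two nonzero entries;
\item the algebra is of finite type, which by \cite{D1} includes all linear LP algebras;
\item the exchange polynomials at $t$ are $A_k+P_k$, where the $A_k$ are independent indeterminates and the $P_k$ are arbitrary polynomials not involving them.
\end{itemize}
It follows that an LP algebra of rank at most three, or of finite type, satisfies all of Conjecture \ref{conj} exactly when none of its exchange relations has a denominator (Corollary \ref{full}).

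On the negative side, we give an LP algebra of rank four over $\mathbb Z$ with a cluster variable whose {\bf d}-vector is $(2,1,1,0)$ and which is not compatible with the fourth variable (Theorem \ref{counter}). The obstruction is that the two variables do not extend to a free generating set of the ambient field, so it cannot be removed by adding clusters in the sense of \cite{CL1}. Rank four is also the threshold for the LP analogue of another conjecture of Fomin and Zelevinsky, the connectedness of the clusters containing a given variable \cite[Conjecture 4.14]{FZn}; see Corollary \ref{full} and Theorem \ref{disconnected}.

The proofs use several earlier ideas. The comparison of Newton polytopes in different clusters is Cao's method for linear independence \cite{C}. Monomial valuations of LP algebras are used in \cite{F2}, and cones of leading exponents in \cite{D2}. The triangle in Lemma \ref{ranktwo} comes from the supports of greedy elements \cite{LLZ}. Lemma \ref{free} is an analogue of the enough $g$-pairs property of \cite{CL2}.

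The plan of the paper is the following. Section 2 recalls LP algebras. In Section 3 we turn the vanishing of entries of a {\bf d}-vector into a rigidity property of Newton polytopes. Section 4 contains the affirmative results, and Section 5 the counterexamples.

\section{Preliminaries}

\subsection{LP patterns and LP algebras}
We follow \cite{LP1}. Let $S$ be a unique factorization domain, let $\mathcal F$ be the field of rational functions in $n$ variables over ${\rm Frac}(S)$, and put $[n]=\{1,\dots,n\}$.

\begin{Definition}
A {\bf seed} consists of a free generating set $X=(x_1,\dots,x_n)$ of $\mathcal F$, called a {\bf cluster}, and irreducible {\bf exchange polynomials} $F_1,\dots,F_n\in S[X]$, such that $F_k$ does not involve $x_k$ and is divisible by no $x_j$.
\end{Definition}

For $j\neq k$, write $F_k=\sum_r f_rx_j^r$ with the $f_r$ free of $x_j$, and put
\begin{equation}\label{hat}
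a_{jk}=\min_{f_r\neq0}\,(r+{\rm ord}_{F_j}f_r),\qquad \widehat F_k=F_k\Big/\prod_{j\neq k}x_j^{a_{jk}}.
\end{equation}
If $a_{jk}>0$, then $F_j$ divides $f_0$. Hence
\begin{equation}\label{noden}
a_{jk}=0\quad\text{if $F_j$ involves $x_k$.}
\end{equation}

\begin{Definition}
The {\bf mutation} $\mu_k$ replaces $x_k$ by $x_k'=\widehat F_k/x_k$. An exchange polynomial not involving $x_k$ is unchanged. If $F_j$ involves $x_k$, put $Z=\widehat F_k|_{x_j=0}$ and substitute $Z/x_k'$ for $x_k$ in $F_j$. Remove all prime factors of $Z$ from the result, and multiply by a Laurent monomial to get a polynomial $F_j'$ divisible by no variable.
\end{Definition}

The result is a seed, defined up to units of $S$, and $\mu_k$ is an involution up to units. {\em Throughout, cluster variables which differ by a unit of $S$ are identified.} The rule shows that
\begin{equation}\label{degree}
\deg_{x_k'}F_j'=\deg_{x_k}F_j.
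\end{equation}

Starting from one seed, mutation attaches a seed $(X_t;F_{1;t},\dots,F_{n;t})$ to each vertex $t$ of the $n$-regular tree. The {\bf LP algebra} $\mathcal A$ is generated over $S$ by all cluster variables $x_{i;t}$. It is of {\bf finite type} if there are finitely many clusters. For $I\subseteq[n]$, let $T_I(t)$ be the set of vertices reached from $t$ by mutations in directions belonging to $I$. For $J\subseteq[n]$, put $X_{J;t}=\{x_{j;t}:j\in J\}$.

\subsection{The upper algebra and {\bf d}-vectors}
Put $\mathcal L(t)=S[x_{1;t}^{\pm1},\dots,x_{n;t}^{\pm1}]$ and $\mathcal U=\bigcap_t\mathcal L(t)$. We use the following results, which hold for every LP algebra.

\begin{Theorem}\label{known}
(i) {\rm(\cite[Theorem 5.1]{LP1})} $\mathcal A\subseteq\mathcal U$.

(ii) {\rm(\cite[Theorem 1.3]{F1}, \cite[Proposition 3.3]{D1})} For every $t$, one has $\mathcal U=\mathcal L(t)\cap\bigcap_{k}\mathcal L(\mu_kt)$.

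(iii) {\rm(\cite[Lemma 3.4]{D1})} Cluster variables are prime in $\mathcal U$, and $\mathcal U^\times=S^\times$.
\end{Theorem}

Substituting $x_{k;t}=\widehat F_{k;t}/x_{k;t}'$ shows that, for $f\in\mathcal U$ and $p>0$,
\begin{equation}\label{div}
F_{k;t}^{\,p}\ \text{ divides the coefficient of $x_{k;t}^{-p}$ in $f$.}
\end{equation}

Write ${\bf x}_t^{\bf a}=\prod_i x_{i;t}^{a_i}$. For $0\neq f=\sum c_{\bf a}{\bf x}_t^{\bf a}\in\mathcal L(t)$, let $N_t(f)\subseteq\mathbb R^n$ be the convex hull of the vectors ${\bf a}$ with $c_{\bf a}\neq0$. For ${\bf w}\in\mathbb R^n$, the formula
$$v(f)=\min\{\langle{\bf w},{\bf a}\rangle:{\bf a}\in N_t(f)\}$$
defines a valuation of $\mathcal F$, which is called {\bf monomial at $t$}. Let $v_{k;t}$ be the one given by the $k$-th unit vector. The {\bf d-vector} of a cluster variable $z$ has the entries $d_k^t(z)=-v_{k;t}(z)$.

\section{From zero entries of {\bf d}-vectors to rigid sets}

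We begin with nonnegativity. For arguments of this kind in upper cluster algebras, see \cite{CKQ}.

\begin{Proposition}\label{nonneg}
If $0\neq f\in\mathcal U$ and $v_{k;t}(f)\geq a\geq0$, then $f/x_{k;t}^a\in\mathcal U$. In particular, $d_k^t(z)\geq0$ for every cluster variable $z\neq x_{k;t}$.
\end{Proposition}
\begin{proof}
The quotient has no negative power of $x_{k;t}$, so it lies in $\mathcal L(\mu_kt)$. In the other rings of Theorem \ref{known} (ii), $x_{k;t}$ is a unit. This proves the first claim. If $d_k^t(z)<0$, then $x_{k;t}$ divides $z$ in $\mathcal U$, and $z=x_{k;t}$ by Theorem \ref{known} (iii).
\end{proof}

\begin{Lemma}\label{monomial}
A valuation which is monomial at one vertex is monomial at every vertex.
\end{Lemma}
\begin{proof}
Let $v$ be monomial at $t$, and drop $t$ from the notation. Clearing denominators, we see that $v(\sum_rh_rx_k^r)=\min_r(v(h_r)+rv(x_k))$ for all rational functions $h_r$ of the variables other than $x_k$. Let $f=\sum_rf_r(x_k')^r\in\mathcal L(\mu_kt)$, with the $f_r$ free of $x_k'$. Then $f=\sum_rf_r\widehat F_k^{\,r}x_k^{-r}$, and so $v(f)=\min_r(v(f_r)+rv(x_k'))$. Thus $v$ is monomial at $\mu_kt$.
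\end{proof}

For nonzero $f,h\in\mathcal U$, write $f\preceq h$ if $v(f)\geq v(h)$ for all monomial valuations $v$. By Lemma \ref{monomial}, this is equivalent to $N_t(f)\subseteq N_t(h)$ for any one vertex $t$.

\begin{Definition}
A finite set $Z$ of cluster variables is {\bf rigid} if, for every monomial $m$ in $Z$ and every nonzero $f\in\mathcal U$ with $f\preceq m$, one has $f\in Sm$.
\end{Definition}

\begin{Lemma}\label{rigid}
Let $Y$ be a subset of a cluster, and suppose that $d_j^t(y)=0$ for all $y\in Y$ and $j\in J$. Then $Y\cup X_{J;t}$ is rigid. In particular, clusters are rigid.
\end{Lemma}
\begin{proof}
Let $Y\subseteq X_s$. Suppose that $f\preceq mh$, where $m$ is a monomial in $Y$ and $h=\prod_{j\in J}x_{j;t}^{a_j}$. Then $v_{j;t}(f)\geq v_{j;t}(mh)=a_j$ for $j\in J$. Proposition \ref{nonneg}, applied to each $j$ in turn, gives $f/h\in\mathcal U$. Now $f/h\preceq m$, and $N_s(m)$ is a point. Hence $f/h\in Sm$. For the last claim, take $J=\emptyset$.
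\end{proof}

\begin{Lemma}\label{criterion}
Let $[n]=I\sqcup J$, let $Y\cup X_{J;t}$ be rigid, and put $m=\prod_{y\in Y}y$. Suppose that $s\in T_I(t)$ satisfies
\begin{equation}\label{star}
N_s(m)\ \text{ contains a point ${\bf p}$ with $p_i\geq0$ for all $i\in I$.}
\end{equation}
Then $Y\subseteq X_s$.
\end{Lemma}
\begin{proof}
Such points form a rational polytope, so we may assume that $N{\bf p}\in\mathbb Z^n$ for some integer $N\geq1$. Choose a monomial $h$ in $X_{J;t}=X_{J;s}$ such that $f={\bf x}_s^{N{\bf p}}h$ has no negative exponent. Then $f\in\mathcal U$ and $f\preceq m^Nh$, so $f\in Sm^Nh$ by rigidity. Thus each $y\in Y$ divides, in $\mathcal U$, a product of variables of $X_s$. Theorem \ref{known} (iii) gives $y\in X_s$.
\end{proof}

\section{Affirmative answers to Question \ref{question}}

In this section we fix a vertex $t$ and a partition $[n]=I\sqcup J$, and we write $x_i=x_{i;t}$ and $F_i=F_{i;t}$. We give three situations in which \eqref{star} can be achieved.

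Choose a monomial valuation $v$ such that $v(x_j)=0$ for $j\in J$, while the numbers $v(x_i)$, $i\in I$, are positive and linearly independent over $\mathbb Q$. Define a surjective homomorphism ${\bf g}:\mathcal F^\times\to\mathbb Z^I$ by $v(f)=\sum_{i\in I}g_i(f)v(x_i)$.

Let $s\in T_I(t)$ and $0\neq m\in\mathcal L(s)$. By Lemma \ref{monomial}, some exponent ${\bf a}$ of $m$ in $X_s$ satisfies ${\bf g}(m)=\sum_{i\in I}a_i\,{\bf g}(x_{i;s})$. Hence the vectors ${\bf g}(x_{i;s})$, $i\in I$, generate $\mathbb Z^I$ and so form a basis. Let $C_s\subseteq\mathbb R^I$ be the closed cone which they span. Then
\begin{equation}\label{cone}
{\bf g}(m)\in C_s\quad\text{implies \eqref{star}.}
\end{equation}
For $k\in I$, the exchange relation shows that ${\bf g}(x_{k;s})+{\bf g}(x_{k;s}')$ lies in the span of the ${\bf g}(x_{i;s})$ with $i\neq k$. So $C_s$ and $C_{\mu_ks}$ have a common facet and lie on opposite sides of it.

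\begin{Lemma}\label{finite}
Suppose that only finitely many clusters occur in $T_I(t)$. Then every nonzero $m\in\mathcal U$ satisfies \eqref{star} for some $s\in T_I(t)$.
\end{Lemma}
\begin{proof}
The union $C$ of the cones $C_s$ is closed. Suppose that some point lies outside $C$. Join it to a point of $C_t$ by a segment which avoids all faces of codimension at least two. This segment meets the boundary of $C$. But each of its points in $C$ lies in the interior of a cone or in the relative interior of a facet, and such points are interior to $C$. This is a contradiction. So $C=\mathbb R^I$, and \eqref{cone} applies.
\end{proof}

In the next lemma the cones need not cover the plane.

\begin{Lemma}\label{ranktwo}
Suppose that $|I|\leq2$. Then every nonzero $m\in\mathcal U$ satisfies \eqref{star} for some $s\in T_I(t)$.
\end{Lemma}
\begin{proof}
By Lemma \ref{finite}, we may assume that $I=\{1,2\}$. Put $b=\deg_{x_2}F_1$, $c=\deg_{x_1}F_2$ and $K={\rm Frac}(S)(X_{J;t})$. Note that $v$ vanishes on $K^\times$.

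{\em Case (I): $bc=0$,} say $b=0$. If $F_1$ and $F_2$ are associates, then \eqref{hat} gives ${\bf g}(x_1')={\bf g}(x_2')=(-1,-1)$, and $C_t$, $C_{\mu_1t}$, $C_{\mu_2t}$ cover the plane. Otherwise, $\widehat F_1$ lies in $K$ both at $t$ and at $\mu_2t$. Then $C_t\cup C_{\mu_1t}$ and $C_{\mu_2t}\cup C_{\mu_1\mu_2t}$ are opposite closed half-planes. In both cases \eqref{cone} applies.

{\em Case (II): $b,c\geq1$.} By \eqref{noden} and \eqref{degree}, the clusters in $T_I(t)$ are $\{u_k,u_{k+1}\}\cup X_{J;t}$ for $k\in\mathbb Z$, where $u_1=x_1$, $u_2=x_2$ and
$$u_{k-1}u_{k+1}=P_k(u_k).$$
Here $P_k$ is a polynomial over $K$ with nonzero constant term. Its degree $e_k$ is $b$ for even $k$ and $c$ for odd $k$.

Write ${\bf g}(m)=(-p,-q)$. As $v(u_1),v(u_2)>0$, we have $v(u_3)=-v(u_1)$ and $v(u_0)=-v(u_2)$. So $C_t$, $C_{\mu_1t}$, $C_{\mu_2t}$ are three quadrants, and by \eqref{cone} we may assume that $p,q>0$. Then $v(m)<0$. Put
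$$Q=bp^2-bcpq+cq^2.$$

Suppose first that $Q\leq0$. View $m$ as a Laurent polynomial in $u_1,u_2$ over $K$. The coefficient of $u_1^{-p}$ has lowest $u_2$-exponent $-q$. By \eqref{div} it is divisible by $P_2(u_2)^p$, so its highest exponent is at least $bp-q$. The same argument applies to the coefficient of $u_2^{-q}$. Hence the projection of $N_t(m)$ to $\mathbb R^I$ contains the triangle with vertices
$$(-p,-q),\qquad(cq-p,-q),\qquad(-p,bp-q).$$
The inequality $Q\leq0$ says that $\frac p{cq}+\frac q{bp}\leq1$, so this triangle contains the origin. Thus \eqref{star} holds with $s=t$.

Suppose now that $Q>0$. Since $2Q=bp(2p-cq)+cq(2q-bp)$, we may assume that $2p>cq$, after interchanging the two directions if necessary. Define integers
$$r_1=p,\qquad r_2=q,\qquad r_{k+1}=e_{k+1}r_k-r_{k-1}.$$
Then $r_3<r_1$. The reflections $p\mapsto cq-p$ and $q\mapsto bp-q$ preserve $Q$. Therefore
$$2Q=e_{k+1}r_k(r_k-r_{k+2})+e_kr_{k+1}(r_{k+1}-r_{k-1})\qquad(k\geq2).$$
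If all $r_k$ were positive, this would give $r_{k+2}<r_k$ for all $k$ by induction, which is impossible. So there is a least $l\geq3$ with $r_l\leq0$. We claim that
\begin{equation}\label{descent}
v(m)=-r_kv(u_k)+r_{k-1}v(u_{k+1})\qquad(2\leq k\leq l).
\end{equation}
This holds for $k=2$. Suppose that it holds for some $k<l$. Then $v(u_{k+1})<0$. Indeed, this is known for $k=2$, and for $k>2$ it follows from \eqref{descent}, since $v(m)<0$ and, by induction, $v(u_k)<0$. Hence the exchange relation gives $v(u_k)=e_{k+1}v(u_{k+1})-v(u_{k+2})$. Substituting this proves \eqref{descent} for $k+1$.

For $k=l$, both coefficients in \eqref{descent} are nonnegative. So ${\bf g}(m)$ lies in the cone of ${\bf g}(u_l)$ and ${\bf g}(u_{l+1})$, and \eqref{cone} applies.
\end{proof}

\begin{Definition}
The seed at $t$ has {\bf free constant terms on $J$} if $S$ is the polynomial ring, or the Laurent polynomial ring, in indeterminates $A_j$ $(j\in J)$ over a unique factorization domain $S_0$, and
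$$F_j-A_j\in S_0[X_t]\quad(j\in J),\qquad F_i\in S_0[X_t]\quad(i\in I).$$
\end{Definition}

This property passes to subsets of $J$, by enlarging $S_0$. The initial seeds of the graph LP algebras of \cite{LP2} have free constant terms on $[n]$. The definition places no restriction on degrees.

\begin{Lemma}\label{free}
Suppose that the seed at $t$ has free constant terms on $J$. If $m$ is a monomial in any cluster of $\mathcal A$, then $m$ satisfies \eqref{star} for some vertex of $T_I(t)$.
\end{Lemma}
\begin{proof}
Put $\mathcal F_0={\rm Frac}(S_0)(X_t)$, so that $\mathcal F=\mathcal F_0(A_j:j\in J)$. Order the monomials in the $A_j$ lexicographically. Taking the degree and the leading coefficient defines homomorphisms $\deg:\mathcal F^\times\to\mathbb Z^J$ and $\mathcal F^\times\to\mathcal F_0^\times$, $f\mapsto\bar f$. For any vertex $s$, put
$$\overline{\mathcal L}(s)=S_0[\bar x_{1;s}^{\pm1},\dots,\bar x_{n;s}^{\pm1}].$$
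The mutation rule computes $F_i'$ from $F_i$ and $\widehat F_k$ alone. So we may choose units such that $X_r\subseteq\mathcal F_0$ and $F_{i;r}\in S_0[X_r]$ for all $r\in T_I(t)$ and $i\in I$. In particular $\overline{\mathcal L}(r)=S_0[X_r^{\pm1}]$ for these $r$.

{\em Step 1. For every $s$, the $\bar x_{i;s}$ are algebraically independent over $S_0$, and $\bar f\in\overline{\mathcal L}(s)$ for all nonzero $f\in\mathcal L(s)$.}

Assume the independence at $s$. Write $f$ as a sum of terms $cA^\alpha{\bf x}_s^{\bf a}$, with $0\neq c\in S_0$ and distinct pairs $(\alpha,{\bf a})$. The terms of greatest degree have distinct exponents ${\bf a}$. Thus their leading coefficients $c\bar{\bf x}_s^{\bf a}$ do not cancel, and they sum to $\bar f$. This proves the second claim at $s$. Applied to $\widehat F_{k;s}$, it gives
\begin{equation}\label{phi}
\bar x_{k;s}\,\bar x_{k;s}'=\Phi,\qquad 0\neq\Phi\in R:=S_0[\bar x_{l;s}^{\pm1}:l\neq k].
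\end{equation}
So the independence passes to $\mu_ks$. It holds at $t$, and Step 1 follows.

{\em Step 2. Let $r\in T_I(t)$ and $0\neq f\in\mathcal U$. If $\bar f$ is a unit of $\overline{\mathcal L}(r)$, then $\bar f=c{\bf x}_r^{\bf a}$ with $c\in S_0^\times$ and $a_i\geq0$ for all $i\in I$.}

Indeed, $\bar f\in\overline{\mathcal L}(\mu_ir)$ by Step 1. In this ring $x_{i;r}$ is an associate of the nonunit $F_{i;r}$, and the other variables of $X_r$ are units.

{\em Step 3. For every vertex $s$, there is $r\in T_I(t)$ with $\overline{\mathcal L}(s)=\overline{\mathcal L}(r)$.}

We assume this for $s$ and prove it for $s'=\mu_ks$. With $\xi=\bar x_{k;s}$ and the notation \eqref{phi}, we have
$$\overline{\mathcal L}(r)=\overline{\mathcal L}(s)=R[\xi^{\pm1}],\qquad\overline{\mathcal L}(s')=R[(\Phi/\xi)^{\pm1}].$$
If $\Phi$ is a unit of $R$, these rings are equal. Suppose that it is not. Each $x_{i;r}$ is a unit of $R[\xi^{\pm1}]$, so $x_{i;r}\in R^\times\xi^{\epsilon_i}$ for some $\epsilon_i\in\mathbb Z$. By Step 1, $x_{i;r}\in\overline{\mathcal L}(s')$, and this forces $\epsilon_i\geq0$ for all $i\in[n]$.

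For $j\in J$, the exchange relation at $t$ reads $x_jx_j'M=F_j$, with $M$ a monomial in $X_t$. Taking leading coefficients gives $x_j\bar x_j'M=1$. All three factors lie in $\overline{\mathcal L}(s')$. So $x_j$ is a unit there, and $\epsilon_j=0$.

For $l\neq k$, write $\bar x_{l;s}=c{\bf x}_r^{\bf a}$ as in Step 2. This element lies in $R$, so $\sum_{i\in I}a_i\epsilon_i=0$. All summands are nonnegative, and hence $a_i=0$ whenever $\epsilon_i>0$. The $n-1$ vectors ${\bf a}$ so obtained are linearly independent. Thus at most one $\epsilon_i$ is positive. As $\xi$ is itself a unit of $\overline{\mathcal L}(r)$, there is exactly one such index $i\in I$, and $\epsilon_i=1$. It follows that $R=S_0[x_{l;r}^{\pm1}:l\neq i]$ and
$$\overline{\mathcal L}(s')=R[(\Phi/x_{i;r})^{\pm1}],\qquad\overline{\mathcal L}(\mu_ir)=R[(F_{i;r}/x_{i;r})^{\pm1}].$$
By Step 1, the first ring contains $x_{i;r}'$ and the second contains $\bar x_{k;s}'$. So $\Phi$ and $F_{i;r}$ divide each other in $R$, and the two rings are equal. This proves Step 3.

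Finally, let $m$ be a monomial in $X_s$, and choose $r$ as in Step 3. By Step 2, $\bar m=c{\bf x}_r^{\bf a}$ with $a_i\geq0$ for $i\in I$. Since $X_r\subseteq\mathcal F_0$, the element $\bar m$ is the coefficient of the highest monomial in the $A_j$ in the expansion of $m$ in $X_r$. Hence ${\bf a}\in N_r(m)$.
\end{proof}

Lemmas \ref{criterion}, \ref{finite}, \ref{ranktwo} and \ref{free} together give the following.

\begin{Theorem}\label{main}
Let $\mathcal A$ be an LP algebra, let $t$ be a vertex and let $[n]=I\sqcup J$. Assume that $|I|\leq2$, or that finitely many clusters occur in $T_I(t)$, or that the seed at $t$ has free constant terms on $J$. If $Y$ is a subset of a cluster and $Y\cup X_{J;t}$ is rigid, then $Y\subseteq X_s$ for some $s\in T_I(t)$.
\end{Theorem}

We can now prove the main result of this section.

\begin{Theorem}\label{support}
Let $z\notin X_t$ be a cluster variable of an LP algebra $\mathcal A$, and put $I=\{k:d_k^t(z)>0\}$. Assume one of the following:

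(a) $\mathcal A$ has rank at most three;

(b) $|I|\leq2$;

(c) $\mathcal A$ is of finite type;

(d) the seed at $t$ has free constant terms on $[n]$.

\noindent Then $z$ is obtained from $X_t$ by mutations in directions belonging to $I$. Consequently $d_k^t(z)\geq1$ whenever $z$ is not compatible with $x_{k;t}$. In particular, LP algebras of rank at most three and LP algebras of finite type are strictly {\bf d}-vector-positive.
\end{Theorem}
\begin{proof}
There is nothing to prove if $I=[n]$, so (a) reduces to (b). Put $J=[n]\setminus I$. By Proposition \ref{nonneg}, $d_j^t(z)=0$ for $j\in J$. So $\{z\}\cup X_{J;t}$ is rigid by Lemma \ref{rigid}. Theorem \ref{main} gives $s\in T_I(t)$ with $z\in X_s$, and $X_s$ contains $X_{J;t}$.
\end{proof}

\begin{Corollary}\label{full}
Let $\mathcal A$ be an LP algebra of rank at most three or of finite type.

(i) Every cluster containing $x_{k;t}$ is reached from $X_t$ without mutating in direction $k$.

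(ii) $\mathcal A$ satisfies all three parts of Conjecture \ref{conj} if and only if $\widehat F_{i;s}=F_{i;s}$ for all $i$ and $s$.
\end{Corollary}
\begin{proof}
(i) Apply Theorem \ref{main} with $J=\{k\}$, taking for $Y$ the given cluster.

(ii) If $x_{k;s}$ occurs in the denominator of $\widehat F_{i;s}$, then $d_k^s(x_{i;s}')>0$, although $x_{i;s}'$ and $x_{k;s}$ are compatible. So the conjecture fails.

Conversely, suppose that there are no denominators. For $i\neq k$ we have $v_{k;s}(x_{i;s}')=v_{k;s}(F_{i;s})=0$. Hence $v_{k;s}=v_{k;\mu_is}$ by Lemma \ref{monomial}. By (i), the valuation $v_{k;t}$ therefore depends only on the variable $x_{k;t}$. This gives Conjecture \ref{conj} (iii) and the ``if'' part of (ii). The rest follows from Proposition \ref{nonneg} and Theorem \ref{support}.
\end{proof}

For algebras which are both of rank three and of finite type, part (i) also follows from \cite[Theorem 3.1]{D2}.

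\section{On Question \ref{question} in rank at least four}

In this section $S=\mathbb Z$. Let $t_0$ be a seed with cluster $(a,b,c,y)$ and
$$F_1=b^2+c,\qquad F_2=a^2+c,\qquad F_3=a+yb.$$
These are the exchange polynomials of a cluster algebra of affine type $\widetilde A_2$ with coefficient $y$. We make $y$ mutable by taking for $F_4$ one of
$$H=(a^2+c)^2+3b^2c+2b^4,\qquad H^*=(a^2+b^2+c)^2+a^2b^2.$$
Both are irreducible. Indeed, they are monic quadratics in $c$ whose discriminants $b^2(12a^2+b^2)$ and $-4a^2b^2$ are not squares.

Put $t_1=\mu_3t_0$, $t_2=\mu_2t_1$ and $t_3=\mu_1t_2$. For either choice of $F_4$, the mutation rule gives
$$
\begin{array}{c|c|c|c|c}
&\text{cluster}&F_1&F_2&F_3\\ \hline
t_0&(a,b,c,y)&b^2+c&a^2+c&a+yb\\
t_1&(a,b,a',y)&ba'+y&aa'+1&a+yb\\
t_2&(a,b',a',y)&a'+yb'&aa'+1&ab'+y\\
t_3&(c',b',a',y)&a'+yb'&a'^2+c'&b'^2+c'
\end{array}
$$
where
\begin{equation}\label{three}
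ca'=a+yb,\qquad bb'=aa'+1,\qquad ac'=a'+yb'.
\end{equation}
These three exchange relations have no denominators. Indeed, each right side becomes a monomial when one of its variables is set to zero. By \eqref{hat}, the only other possible denominator is $y$ in the second relation. It would require $F_{4;t_1}$ to divide $aa'+1$. But $F_{4;t_1}=a'^2F_4(a,b,a/a')$ involves $b$.

Put $\theta=(a^2+b^2+c)/(ab)$. Using the relations \eqref{three} in turn, we get
\begin{equation}\label{theta}
\theta=\frac{aa'+1}{ba'}+\frac ba+\frac y{aa'}
=\frac{b'}{a'}+\frac{a'}{b'}+\frac{a'+yb'}{aa'b'}
=\frac{a'^2+b'^2+c'}{a'b'}.
\end{equation}
So the expansion of $\theta$ is free of $y$ at both ends of the path, but not in between. Both counterexamples rest on this fact.

\begin{Lemma}\label{compute}
Take $F_4=H$. Let $x$ and $z$ be the variables which replace $y$ in $\mu_4t_0$ and $\mu_4t_3$ respectively. Then
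\begin{equation}\label{z}
z=\frac{a^2bx+a^4+3a^2c+2(b^2+c)^2}{a^2bc}.
\end{equation}
Thus ${\bf d}^{\mu_4t_0}(z)=(2,1,1,0)$. Moreover $d_4^{\mu_4t_3}(x)=0$, and
\begin{equation}\label{G}
G:=z(a^2-\theta ab+b^2)-\theta a+(2\theta^2-3)b+x=0.
\end{equation}
\end{Lemma}
\begin{proof}
The substitutions which mutate $F_4$ are $c\leftarrow a/a'$, then $b\leftarrow(aa'+1)/b'$, and then $a\leftarrow a'/c'$. In the second step the factor $(aa'+1)^2$ is removed. We obtain
\begin{align*}
F_{4;t_1}&=a^2(aa'+1)^2+3ab^2a'+2b^4a'^2,\\
F_{4;t_2}&=a^2b'^4+3aa'b'^2+2a'^2(aa'+1)^2,\\
F_{4;t_3}&=b'^4+3b'^2c'+2(a'^2+c')^2.
\end{align*}
The polynomial $H$ is even in $a$ and in $b$. Its values at $a=0$, at $b=0$ and at $c=0$ are $(c+b^2)(c+2b^2)$, $(a^2+c)^2$ and $a^4+2b^4$. So \eqref{hat} gives $xy=H/(ab^2)$. In the same way, $zy=F_{4;t_3}/(a'b'^2)$.

Define $w_k$ for $k\in\mathbb Z$ by $w_0=a$, $w_1=b$ and $w_{k-1}+w_{k+1}=\theta w_k$. Then
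\begin{gather*}
w_{-1}=\frac{a^2+c}b,\qquad w_{-2}=\frac{(a^2+c)^2+b^2c}{ab^2},\\
w_2=\frac{b^2+c}a,\qquad w_3=\frac{(b^2+c)^2+a^2c}{a^2b},
\end{gather*}
and hence $xy=w_{-2}+2w_2$.

The sequence $w_k'=(w_k+yw_{k+1})/c$ satisfies the same recurrence, and \eqref{three} gives $w_0'=a'$ and $w_{-1}'=b'$. By \eqref{theta}, $w_k'$ is therefore obtained from $w_{-k}$ by replacing $a,b,c$ with $a',b',c'$. This shows that $zy=w_{-2}'+2w_2'$. Multiplying by $c/y$, we find
\begin{equation}\label{cz}
cz=x+w_{-1}+2w_3,
\end{equation}
which is \eqref{z}. Substituting $c=\theta ab-a^2-b^2$, $w_{-1}=\theta a-b$ and $w_3=(\theta^2-1)b-\theta a$ in \eqref{cz} gives \eqref{G}.

Finally, $w_k'+yw_{k-1}'=w_k(1+\theta y+y^2)/c$ for all $k$. The case $k=0$ shows that the right side equals $c'w_k$. Hence $c'x=z+w_{-3}'+2w_1'$. As the $w_k'$ are Laurent polynomials in $a',b',c'$, we get $d_4^{\mu_4t_3}(x)=0$.
\end{proof}

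The next proof uses the classical fact that the real locus of a rational variety is connected, which goes back to Comessatti \cite{Co}. We give the argument in the form needed.

\begin{Lemma}\label{irrational}
Keep the notation of Lemma \ref{compute}. Let $n\geq4$ and let $x_5,\dots,x_n$ be further indeterminates. Then $\mathcal F=\mathbb Q(a,b,c,x,x_5,\dots,x_n)$ is not a purely transcendental extension of $K=\mathbb Q(x,z)$.
\end{Lemma}
\begin{proof}
By \eqref{z}, $x$ and $z$ are algebraically independent. Regard $G$ as a polynomial in $x,z,a,b,\theta$. It is monic and linear in $x$, hence irreducible. By Gauss's lemma it stays irreducible in $K[a,b,\theta]$. So $\mathcal F$ is the function field over $K$ of the hypersurface $G=0$ with coordinates $a,b,\theta,x_5,\dots,x_n$.

Consider the real zeros of $G$ when $x=z=1$. For $\theta=\pm\sqrt2$ we have
$$G=\Big(a\mp\frac{b+1}{\sqrt2}\Big)^2+\frac{b^2+1}2\geq\frac12.$$
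The quadratic part in $a,b$ is positive definite here. So the minimum of $G$ over $(a,b)\in\mathbb R^2$ depends continuously on $(x,z,\theta)$ nearby. On the other hand, $G$ vanishes at $(a,b,\theta)=(1,1,0)$, where $\partial G/\partial a=2$, and at $(1,0,2)$, where $\partial G/\partial b=3$.

Embed $K$ in $\mathbb R$ by sending $x,z$ to algebraically independent numbers close enough to $1$. Let $V$ be the resulting real hypersurface. By continuity and the implicit function theorem,
\begin{enumerate}
\item on $V(\mathbb R)$, the function $\theta$ omits a neighbourhood of $\{\pm\sqrt2\}$;
\item $V$ has a smooth real point with $\theta=0$, and one with $\theta=2$.
\end{enumerate}

Suppose that $\mathcal F$ is purely transcendental over $K$. Then $V$ is irreducible, and a nonempty Zariski open set $V^\circ\subseteq V$ is isomorphic over $\mathbb R$ to an open set $W\subseteq\mathbb A^{n-2}$. Write $\theta=P/Q$ with coprime real polynomials $P,Q$ on $\mathbb A^{n-2}$. Their common zeros have codimension at least two. So the complement $\Omega$ of these zeros in $\mathbb R^{n-2}$ is connected, and $\theta:\Omega\to\mathbb P^1(\mathbb R)$ is continuous.

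The set $W(\mathbb R)$ is dense in $\Omega$, so $\theta(\Omega)$ omits $\pm\sqrt2$ by (1). Every Euclidean neighbourhood in $V(\mathbb R)$ of a smooth point is Zariski dense in $V$, and so meets $V^\circ$. Thus, by (2), $\theta(\Omega)$ contains points arbitrarily close to $0$ and to $2$. These lie in different components of $\mathbb P^1(\mathbb R)\setminus\{\pm\sqrt2\}$, which contradicts the connectedness of $\Omega$.
\end{proof}

\begin{Theorem}\label{counter}
For every $n\geq4$, there is an LP algebra of rank $n$ over $\mathbb Z$ with cluster variables $x=x_{4;t}$ and $z=x_{4;s}$ such that
$${\bf d}^t(z)=(2,1,1,0,\dots,0),\qquad d_4^s(x)=0,$$
and no free generating set of the ambient field contains both $x$ and $z$. Hence all LP algebras of rank $n$ are strictly {\bf d}-vector-positive if and only if $n\leq3$.
\end{Theorem}
\begin{proof}
Take the seed $t_0$ with $F_4=H$, and add variables $x_5,\dots,x_n$ whose exchange polynomials are distinct prime numbers. No prime number divides any of the exchange polynomials computed above, so those computations are unchanged. Put $t=\mu_4t_0$ and $s=\mu_4t_3$, and apply Lemmas \ref{compute} and \ref{irrational}. The case $n\leq3$ is Theorem \ref{support}.
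\end{proof}

So the bounds in (a) and (b) of Theorem \ref{support} are both optimal. The same is true of the bound on the rank in Corollary \ref{full} (i). We show this by a grading argument like the one used for the Markov cluster algebra in \cite{BFZ}.

\begin{Theorem}\label{disconnected}
Take $F_4=H^*$. Then the clusters at $\mu_4t_0$ and $\mu_4t_3$ both contain $x=(\theta^2+1)/y$, but no sequence of mutations fixing $x$ joins them.
\end{Theorem}
\begin{proof}
By \eqref{hat}, $\widehat F_{4;t_0}=H^*/(a^2b^2)=\theta^2+1$. So the cluster at $\mu_4t_0$ is $(a,b,c,x)$. Apply \eqref{div} to $x$ at $t_3$. In view of \eqref{theta}, $F_{4;t_3}$ divides the irreducible polynomial $H^*(a',b',c')$, and so equals it up to sign. By \eqref{hat} again, the cluster at $\mu_4t_3$ is $(c',b',a',x)$.

At $\mu_4t_0$, the first three exchange polynomials are
$$b^2+c,\qquad a^2+c,\qquad (a^2+b^2)^2+a^2b^2+xa^3b.$$
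Over $\mathbb Q(x)$, they have the shape
$$F_1=\alpha x_2^2+\beta x_3,\qquad F_2=\gamma x_1^2+\delta x_3,\qquad F_3=E(x_1,x_2),$$
where $E$ is a quartic form and $\alpha\beta\gamma\delta E(1,0)E(0,1)\neq0$. In a seed of this shape, none of $x_1,x_2,x_3$ occurs in a denominator of $\widehat F_1,\widehat F_2,\widehat F_3$, by \eqref{noden}. We absorb powers of $x$ into the coefficients. Up to factors in $\mathbb Q(x)^\times$, the mutation $\mu_1$ then gives
$$F_2'=\delta x_1'^2+\gamma\beta^2x_3,\qquad F_3'=E(\alpha x_2,x_1').$$
The mutation $\mu_2$ is symmetric, and $\mu_3$ gives
$$F_1'=\beta E(0,1)x_2^2+\alpha x_3',\qquad F_2'=\delta E(1,0)x_1^2+\gamma x_3'.$$
So the shape is preserved by all mutations fixing $x$.

Give $a,b,c,x$ the degrees $1,1,2,0$. By induction, every cluster reached by such mutations consists of homogeneous elements of degrees $1,1,2,0$. But $\theta$ and $y=(\theta^2+1)/x$ have degree $0$, so $a'=(a+yb)/c$ has degree $-1$.
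\end{proof}

\begin{Remark}
In both examples $\widehat F_4\neq F_4$. We do not know whether Conjecture \ref{conj} holds for every LP algebra of infinite type and rank at least four in which $\widehat F_{i;s}=F_{i;s}$ for all $i$ and $s$.
\end{Remark}

\end{document}
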